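\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ph}{\varphi}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
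\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\sS}{\mathscr S}
\newcommand{\bj}{\mathbf j}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bt}{\mathbf t}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title[Exact Hypercontractive Times]{Exact Hypercontractive Times and Sharp $p$-Logarithmic Sobolev Inequalities for $q$-Araki-Woods Ornstein-Uhlenbeck Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we find the exact hypercontractive time of the $q$-Araki-Woods Ornstein-Uhlenbeck semigroups, $-1<q<1$, for all exponents $1<p\le r<\infty$.
This proves a conjecture of Wu, who settled the range $p\le2\le r$.
More generally, we characterize the contractions commuting with the deformation group whose second quantization is contractive from $L^p$ to $L^r$.
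We also compute the optimal $p$-logarithmic Sobolev constant for every $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Nelson \cite{Nel} showed that the classical Ornstein-Uhlenbeck semigroup is a contraction from $L^p$ to $L^r$ exactly when $e^{-2t}\le(p-1)/(r-1)$, and Gross \cite{Gross} linked this to the logarithmic Sobolev inequality.
The same time is optimal for fermions, by Carlen and Lieb \cite{CL}, and for $q$-Gaussian algebras, by Biane \cite{Bia}.
In these tracial cases the $2$-logarithmic Sobolev inequality yields the sharp result for all exponents.

The $q$-Araki-Woods algebras \cite{Hia03} carry a non-tracial state, governed by a positive operator $A$.
In 2011, Lee and Ricard \cite{LR} proved that their Ornstein-Uhlenbeck semigroup $\{\Phi_t\}_{t\ge0}$ is hypercontractive precisely when $\beta=\log\|A\|$ is finite.
In 2026, Wu \cite{Wu} computed the optimal $2$-logarithmic Sobolev constant and formulated the following statement, for the symmetric $L^p$ norms, as \cite[Conjecture 3.14]{Wu}: if $\beta<\infty$ and $1<p\le r<\infty$, then
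\begin{equation}\label{eq:main}
 \norm{\Phi_t}_{p\to r}\le1
 \quad\Longleftrightarrow\quad
 e^{-2t}\le\frac{B_p(\beta)}{B_r(\beta)},
 \qquad\text{where } B_p(v)=\frac{\sinh(v/(2p'))}{\sinh(v/(2p))}.
\end{equation}
He proved the necessity of the condition, its sufficiency for $p\le2\le r$, and the corresponding statement for one qubit and all exponents.
When $\beta>0$ and both exponents lie on the same side of $2$, his upper and lower bounds \cite[Corollary 3.13]{Wu} do not match.

Related results also single out the exponent $2$.
The exact tensorization theorem for qubits of Dong, Gao, Ou, Yao, and Zhou \cite{DGOYZ} and the bosonic one of Beigi and Mehrabi \cite{BM} concern the $2$-logarithmic Sobolev constant, while the sharp bosonic $p$-logarithmic Sobolev inequalities of Beigi and Rahimi-Keshari \cite{BRK} concern one mode.
In \cite{Wu} the restriction comes from King's norm compression inequality \cite{King}, whose direction changes at $2$.

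In this paper, we prove \eqref{eq:main} for all $1<p\le r<\infty$ (Theorem \ref{thm:time}).
It is a special case of a non-tracial form of Nelson's theorem (Theorem \ref{thm:nelson}), in which $A$ may be unbounded: for a contraction $T$ commuting with the deformation group,
\[
 \norm{\Gamma_q(T)}_{p\to r}\le1
 \quad\Longleftrightarrow\quad
 T^*T\le (B_p/B_r)(\log A).
\]
We deduce that the optimal $p$-logarithmic Sobolev constant is
\[
 \alpha_p(\cL)=\frac{pp'\sinh(\beta/(2p))\sinh(\beta/(2p'))}{\beta\sinh(\beta/2)},\qquad 1<p<\infty
\]
(Theorem \ref{thm:lsi}). The case $p=2$ is \cite[Theorem 3.10]{Wu}.
Our finite-dimensional result (Theorem \ref{thm:spin}) includes the exact hypercontractive times for tensor products of thermal qubit semigroups and for the thermal fermionic Ornstein-Uhlenbeck semigroups.

We use neither induction on the number of modes nor the one-qubit inequality.
Instead, we study a maximizer of the $p\to r$ norm in a matrix model.
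Its second variation gives an inequality between weighted Hilbert-Schmidt norms, and we turn this into an inequality whose weights act on one side only.
One-sided inequalities coming from two different maximizers can be combined, which is how we handle the commutation signs of the model.
The resulting estimate forces every derivative of the maximizer to vanish.

Several ingredients are borrowed.
Proving a logarithmic Sobolev inequality through its extremizers goes back to Rothaus \cite{Rot}.
The passage between weighted Hilbert norms by sums and inverses is the mechanism behind Donoghue's interpolation theorem \cite{Don} and Petz's monotone metrics \cite{Petz}.
We believe that a second variation is also combined with such an interpolation in the recent work \cite{OAI} on the entropy photon-number inequality; we have not compared the details, and no result of it is used.
Intertwining by skew derivations is as in Carlen and Maas \cite{CM}.
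The matrix models and the central limit procedure are due to Speicher \cite{Spe}, Biane \cite{Bia}, Nou \cite{Nou}, and Lee and Ricard \cite{LR}.
All our optimality statements rest on Wu's expansion, quoted as Lemma \ref{lem:hessian}.

The paper has three further sections.
Section 2 fixes the notation and proves the scalar estimates.
Section 3 establishes hypercontractivity.
Section 4 derives the sharp $p$-logarithmic Sobolev inequalities.

\section{Preliminaries}

In this section, we collect the facts on $L^p$ spaces and $q$-Araki-Woods algebras that we need, and prove four lemmas on functions of one variable.
Inner products are linear in the second variable, and $p'=p/(p-1)$.

\subsection{$L^p$ spaces}
Suppose that $\cM$ is a von Neumann algebra with a faithful normal state $\ph$, Haagerup density $D_\ph$, modular operator $\Delta_\ph$, modular group $\sigma$, and cyclic vector $\Omega$.
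As in \cite{Wu}, put
\[
 \bj^{a}(x)=D_\ph^{a/2}xD_\ph^{a/2},\qquad
 \norm x_{p,\ph}=\|\bj^{1/p}(x)\|_{L^p(\cM)},\qquad
 \ip yx_\ph=\tr(D_\ph^{1/2}y^*D_\ph^{1/2}x).
\]
The symbol $\norm{\cdot}_{p\to r}$ refers to these norms. We use the following standard facts.
\begin{enumerate}
\item[(F1)] The norms increase with $p$, the completions $L^p(\cM,\ph)$ form an isometric complex interpolation scale, and $L^{p'}$ is dual to $L^p$ under $\ip\cdot\cdot_\ph$ \cite{Kos}. A weak$^*$ dense $*$-subalgebra is dense in $L^p$ for $p<\infty$.
\item[(F2)] A normal unital completely positive $\ph$-preserving map contracts every $\norm\cdot_{p,\ph}$. The norms are unchanged on passing to a $\sigma$-invariant von Neumann subalgebra \cite{HJX}.
\item[(F3)] A completely positive map between matrix algebras attains its norm from one Schatten class to another at a positive matrix \cite{Wat,Aud}.
\end{enumerate}

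The function $B_p$ in \eqref{eq:main} is even, with $B_p(0)=p-1$ and $B_{p'}=1/B_p$.

\begin{lemma}[{\cite[Lemma 3.7]{Wu}}]\label{lem:hessian}
Suppose that $a=a^*\in\cM$, $\ph(a)=0$, and $a\Omega$ has compact spectral support for $\log\Delta_\ph$.
Let $\zeta=\Delta_\ph^{1/4}a\Omega$ and $1<s<\infty$. Then, as $\epsilon\downarrow0$,
\[
 \norm{1+\epsilon a}_{s,\ph}^2=1+\epsilon^2\ip\zeta{B_s(\log\Delta_\ph)\zeta}+o(\epsilon^2).
\]
\end{lemma}

\subsection{$q$-Araki-Woods algebras and second quantization}
Let $-1<q<1$, let $\cH_\RR\ne0$ be a separable real Hilbert space, and let $U_t=A^{it}$ be a strongly continuous orthogonal group on it.
Write $J$ for the conjugation of $\cH_\CC=\cH_\RR+i\cH_\RR$, and put $H=\log A$ and $\beta=\|H\|\in[0,\infty]$. Then $JHJ=-H$.

The algebra $\Gamma_q$ is generated by bounded field operators $s_q(\xi)$ on the $q$-Fock space \cite{Hia03}. We extend $s_q$ complex-linearly to $\cH_\CC$.
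The vacuum state $\ph$ is faithful, and
\[
 s_q(\xi)^*=s_q(J\xi),\qquad \sigma_t(s_q(\xi))=s_q(e^{-itH}\xi).
\]
The moments are sums over pair partitions $\nu$, weighted by their number of crossings:
\begin{equation}\label{eq:wick}
 \ph(s_q(\xi_1)\cdots s_q(\xi_k))=\sum_\nu q^{\mathrm{cr}(\nu)}\prod_{\{i<j\}\in\nu}C_H(\xi_i,\xi_j),
 \qquad C_H(\xi,\eta)=\ip{J\xi}{\frac{2}{1+e^{-H}}\eta}.
\end{equation}
By a \emph{polynomial} we mean a polynomial in fields $s_q(\xi)$ whose vectors $\xi$ have compact spectral support for $H$.
Polynomials are entire for $\sigma$ and weak$^*$ dense in $\Gamma_q$.

A contraction $T$ of $\cH_\RR$ commuting with all $U_t$ has a second quantization $\Gamma_q(T)$ \cite{BKS,Hia03}.
This is the normal unital completely positive $\ph$-preserving map that acts as $T^{\otimes k}$ on the $k$-th chaos.
It is obtained by embedding $\Gamma_q$ into the algebra of $\cH_\RR\oplus\cH_\RR$ through the isometry $\xi\mapsto T\xi\oplus(1-T^*T)^{1/2}\xi$, and then taking the conditional expectation onto the first summand.
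The Ornstein-Uhlenbeck semigroup is $\Phi_t=e^{-t\cL}=\Gamma_q(e^{-t})$.

\subsection{Scalar estimates}
It is convenient to halve the variable. Define
\[
 b_p(u)=B_p(2u)=\frac{\sinh(u/p')}{\sinh(u/p)},\qquad
 \lambda_p(u)=u\coth\frac up+u\coth\frac u{p'},\qquad k_p=1-\frac2p .
\]
The function $\lambda_p$ is even and convex, because $u\coth u$ is, and $\lambda_p(u)\ge2|u|$.
The derivative of $\log b_p(u)$ with respect to $1/p$ is $-\lambda_p(u)$. Hence, for $p\le r$,
\begin{equation}\label{eq:tau}
 \tau_{p,r}(v):=\frac12\log\frac{B_r(v)}{B_p(v)}=\frac12\int_{1/r}^{1/p}\lambda_{1/\theta}(v/2)\,d\theta
\end{equation}
is nonnegative, even, and nondecreasing in $|v|$. It is unbounded if $p<r$.

Let $\sS$ be the cone of functions on $\RR$ of the form
\[
 f(u)=\int_\RR\frac{w(s)}{\cosh(u-s)}\,ds,\qquad w\ge0 .
\]

\begin{lemma}\label{lem:poisson}
Suppose that $f$ is holomorphic near the strip $|\Im z|\le\pi/2$, real on $\RR$, and $O(e^{\kappa|z|})$ on the strip for some $\kappa<1$.
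If $\Re f(s+i\pi/2)\ge0$ for all real $s$, then $f\in\sS$.
\end{lemma}
\begin{proof}
Integrate $f(z)/\sinh(z-u)$ along the boundary of the strip. This gives the required formula with $w(s)=\pi^{-1}\Re f(s+i\pi/2)$.
\end{proof}

\begin{lemma}\label{lem:f}
For $2\le p<\infty$, let $f_p(u)=e^{-k_pu}-b_p(u)^{-1}$.
Then $f_p\in\sS$, and $f_p\le f_r$ on $\RR$ whenever $p\le r$.
\end{lemma}
\begin{proof}
With $k=k_p\in[0,1)$ we have
\[
 f_p(z)=\frac{2\sinh kz}{e^{(1+k)z}-1}.
\]
This function is holomorphic near the strip and is $O(e^{k|z|})$ there. At $z=s+i\pi/2$,
\[
 |e^{(1+k)z}-1|^2\,\Re f_p(z)=2\cos\frac{k\pi}2\Big(e^s\sin\frac{k\pi}2-\sinh ks\Big).
\]
The right side is nonnegative for $s\le0$.
It is nonnegative for $s>0$ as well, since $\sinh ks\le k\sinh s$ and $k\le\sin(k\pi/2)$.
So Lemma \ref{lem:poisson} applies.

For $k>0$ and real $u\ne0$ we have $f_p(u)>0$, and, since $2k\le1+k$,
\[
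 \frac{\partial}{\partial k}\log f_p(u)=u\coth ku-\frac{u}{1-e^{-(1+k)u}}
 \ge|u|\coth k|u|-\frac{|u|}{1-e^{-2k|u|}}\ge0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:F}
Suppose that $0<a\le1$. Let
\[
 \mu(z)=\frac1{1+a}\Big(\frac{az}{\sinh az}+\frac{z\sinh az}{\sinh^2z}\Big),
 \qquad F(z)=\frac{\mu(z)e^{az}-1}{2\sinh z}.
\]
Then $F\in\sS$.
\end{lemma}
\begin{proof}
Since $\mu(0)=1$, the function $F$ is holomorphic near the strip, and it is bounded on the strip.
Let $z=(y+i\pi)/2$ with $y\in\RR$, and put $\alpha=\pi a$.
Then $\sinh z=i\cosh(y/2)$, so $\Re F(z)$ has the sign of $\Im(\mu(z)e^{az})$. We have
\[
 (1+a)\mu(z)e^{az}=az(1+\coth az)-\frac{z(e^{2az}-1)}{1+\cosh y}.
\]
The imaginary part of this expression is $I-\dfrac\pi2\,\dfrac{\Lambda-1}{1+\cosh y}$, where
\[
 I=\frac\alpha2+\frac{\alpha\sinh ay-ay\sin\alpha}{2(\cosh ay-\cos\alpha)},\qquad
 \Lambda=e^{ay}\Big(\cos\alpha+\frac y\pi\sin\alpha\Big).
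\]
From $\alpha\cos\alpha\le\sin\alpha\le\alpha$ we get
\[
 2(\cosh ay-\cos\alpha)I=\alpha(e^{ay}-\cos\alpha)-ay\sin\alpha\ge(e^{ay}-1-ay)\sin\alpha\ge0 .
\]
If $y\le0$, then $\Lambda\le1$ and we are done.
If $y>0$, then $I\ge\alpha/2$, so it is enough to prove
\begin{equation}\label{eq:Lambda}
 \Lambda\le1+a+\frac a2e^y,\qquad y>0 .
\end{equation}

Suppose first that $a\ge1/2$.
Then $\cos\alpha\le0$ and $\sin\alpha\le4a(1-a)$. Also $(1-a)ye^{ay}\le e^{y-1}$.
Therefore $\Lambda\le\frac{4a}{\pi e}e^y\le\frac a2e^y$.

Suppose now that $a<1/2$. The inequality $w\le e^{w-1}$ gives
\[
 \Lambda=e^{ay}\,\frac{\sin\alpha}{\alpha}\,(\alpha\cot\alpha+ay)
 \le\exp\Big(2ay+\log\frac{\sin\alpha}\alpha+\alpha\cot\alpha-1\Big).
\]
The Taylor coefficients of $\log(\sin\alpha/\alpha)$ and of $\alpha\cot\alpha-1$ are all nonpositive. Keeping two terms of each,
\[
 \log\Lambda\le2ay-\frac{\pi^2a^2}2-\frac{\pi^4a^4}{36}.
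\]
The right side of \eqref{eq:Lambda} is the convex combination $(1-2a)\frac{1+a}{1-2a}+2a\,\frac{e^y}4$.
By concavity of the logarithm and the bound $\log w\ge2(w-1)/(w+1)$ for $w\ge1$, its logarithm is at least
\[
 \frac{6a(1-2a)}{2-a}+2ay-4a\log2\ \ge\ a\Big(3-\frac92a-3a^2\Big)+2ay-4a\log2 .
\]
It remains to check that
\[
 (3-4\log2)+\frac{\pi^2-9}2\,a-3a^2+\frac{\pi^4}{36}a^3\ge0 .
\]
The left side exceeds $0.22+0.43a-a^2(3-2.7a)$.
On $[0,1/2]$ the function $a(3-2.7a)$ increases to $0.825$.
So the left side exceeds $0.22-0.395a>0$.
\end{proof}

For $p\ge2$, take $a=1/(p-1)$ in Lemma \ref{lem:F} and define
\begin{equation}\label{eq:G}
 G_p(\xi,\eta)=e^{-\xi}F(\eta)+e^{\xi}F(-\eta)
 =\frac{\sinh\xi-\mu(\eta)\sinh(\xi-a\eta)}{\sinh\eta},\qquad\xi,\eta\in\RR .
\end{equation}
Thus $G_p$ is a mixture, with nonnegative weights, of the functions $e^{\pm\xi}/\cosh(\eta-s)$, $s\in\RR$. Moreover,
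\begin{equation}\label{eq:Gbase}
 G_p(x/p,x/p')=b_p(x)^{-1}.
\end{equation}
The function $\mu$ was chosen to produce the derivative $\lambda_p'$ in the next proof.

\begin{lemma}\label{lem:G}
Suppose that $r_0>2$ and $h_0\ge0$. There is a constant $C=C(r_0,h_0)>0$ with the following property.
If $2\le p<r\le r_0$, $\delta=1/p-1/r\le1/(8r_0)$, and $|h|\le h_0$, then
\[
 G_p\Big(\frac ur-\frac hp,\ \frac u{r'}-\frac h{p'}\Big)\le e^{C\delta^2}\,\frac{b_r(h)}{b_p(h)}\,\frac1{b_r(u-h)},\qquad u\in\RR .
\]
\end{lemma}
\begin{proof}
Put $x=u-h$. By continuity we may assume $x\ne0$.
Let $g(y)=G_p(x/p-y,\,x/p'+y)$, so that the left side is $g(\delta u)$.
By \eqref{eq:G} and \eqref{eq:Gbase}, $g(0)=1/b_p(x)$ and
\[
 \frac{g'(0)}{g(0)}=-\coth\frac xp-\coth\frac x{p'}+\frac{(1+a)\mu(x/p')}{\sinh(x/p)}=-\lambda_p'(x).
\]
The function $g$ is a nonnegative mixture of functions $\phi(y)=(1-c+ce^{\pm2y})^{-1}$ with $0<c<1$. Each of them satisfies
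\[
 \phi(y)\le1-c+ce^{\mp2y}\le\phi(0)\cosh2y+\tfrac12\phi'(0)\sinh2y .
\]
Hence, with $\gamma=\lambda_p'(x)/2$,
\begin{equation}\label{eq:gbound}
 b_p(x)\,g(y)\le\cosh2y-\gamma\sinh2y .
\end{equation}

The derivative of $t\coth t$ is odd, lies in $(-1,1)$, and is $1-O(e^{-t})$ for $t\ge0$.
So $|\gamma|<1$ and $1-\gamma^2=O(e^{-|x|/r_0})$.
The second derivative of $z\mapsto\log(\cosh z-\gamma\sinh z)$ is
\[
 \frac{1-\gamma^2}{(\cosh z-\gamma\sinh z)^2}\le(1-\gamma^2)e^{2|z|}.
\]
Taylor's formula at $z=2\delta u$ and \eqref{eq:gbound} now give
\[
 \log\big(b_p(x)g(\delta u)\big)\le-\delta u\lambda_p'(x)+O\big(\delta^2u^2e^{4\delta|u|-|x|/r_0}\big)
 =-\delta u\lambda_p'(x)+O(\delta^2).
\]
Here and below the implied constants depend only on $r_0$ and $h_0$.

The second derivative of $\log b_{1/\theta}(x)$ in $\theta$ is $x^2\csch^2\theta x-x^2\csch^2(1-\theta)x$.
It lies in $[0,r_0^2]$ for $1/r_0\le\theta\le1/2$. Therefore
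\[
 \log\frac{b_r(x)}{b_p(x)}=\delta\lambda_p(x)+O(\delta^2)\quad\text{uniformly in }x\in\RR .
\]
Finally, $\lambda_p$ is convex and $x-u=-h$, so $\lambda_p(x)-u\lambda_p'(x)\le\lambda_p(-h)=\lambda_p(h)$.
Combining these estimates,
\[
 \log\big(b_r(x)g(\delta u)\big)\le\delta\lambda_p(h)+O(\delta^2)=\log\frac{b_r(h)}{b_p(h)}+O(\delta^2).\qedhere
\]
\end{proof}

\section{Hypercontractivity}

This section proceeds in four steps.
First, we prove weighted Hilbert-Schmidt inequalities at the maximizers of a general completely positive map.
Second, we use them to show that the maximizers in the baby Fock model are scalars.
Third, we approximate the $q$-Araki-Woods algebra by baby Fock models.
Last, we obtain Nelson's theorem and the exact hypercontractive time.

\subsection{Maximizers of completely positive maps}
Suppose that $2\le p<r<\infty$ and that $\Psi$ is a completely positive map on a matrix algebra.
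Assume that $\Psi$ sends nonzero positive matrices to invertible ones, and that its norm from the Schatten $p$-class to the Schatten $r$-class is $1$.
The adjoint $\Psi^*$ for the inner product $\ip vw=\Tr(v^*w)$ then also sends nonzero positive matrices to invertible ones.

A \emph{maximizer} is a matrix $X\ge0$ with $\|X\|_p=\|\Psi(X)\|_r=1$. Put $Z=\Psi(X)>0$.
We have $\Tr(X\Psi^*(Z^{r-1}))=1$ and $\|\Psi^*(Z^{r-1})\|_{p'}\le1$. The equality case of H\"older's inequality gives
\begin{equation}\label{eq:EL}
 \Psi^*(Z^{r-1})=X^{p-1}.
\end{equation}
In particular $X$ is invertible.

Let $X_0,X_1$ be two maximizers, possibly equal, and let $Z_i=\Psi(X_i)$.
Denote left and right multiplication by $L$ and $R$, and define
\begin{align*}
 \bu&=\tfrac p2(L_{\log X_0}-R_{\log X_1}),&\bw&=(L_{X_0}R_{X_1})^{(p-2)/4},\\
 \bu'&=\tfrac r2(L_{\log Z_0}-R_{\log Z_1}),&\bw'&=(L_{Z_0}R_{Z_1})^{(r-2)/4},
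\end{align*}
and $E=\bw'\Psi\bw^{-1}$. Then
\begin{equation}\label{eq:weights}
\begin{gathered}
 \bw^2e^{\bu}=L_{X_0}^{p-1}R_{X_1}^{-1},\qquad \bw^2e^{-\bu}=L_{X_0}^{-1}R_{X_1}^{p-1},\\
 \bw^2e^{k_p\bu}=L_{X_0}^{p-2},\qquad \bw^2e^{-k_p\bu}=R_{X_1}^{p-2},\qquad
 \bw^2b_p(\bu)=\frac{L_{X_0}^{p-1}-R_{X_1}^{p-1}}{L_{X_0}-R_{X_1}},
\end{gathered}
\end{equation}
where the last quotient is a divided difference.
The same identities hold with $\bu',\bw',r,Z_i$ in place of $\bu,\bw,p,X_i$.

We call a pair $(m,m')$ of positive functions on $\RR$ \emph{admissible} if
\begin{equation}\label{eq:adm}
 E^*m'(\bu')E\le m(\bu),\qquad\text{equivalently,}\qquad E\,m(\bu)^{-1}E^*\le m'(\bu')^{-1}.
\end{equation}
Both inequalities say that $m'(\bu')^{1/2}Em(\bu)^{-1/2}$ is a contraction.
The first form lets us add admissible pairs, and the second lets us add their reciprocals.

\begin{lemma}\label{lem:first}
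The pairs $(e^u,e^u)$ and $(e^{-u},e^{-u})$ are admissible.
Consequently $Ef(\bu)E^*\le f(\bu')$ for every $f\in\sS$.
\end{lemma}
\begin{proof}
Apply $\Psi$ entrywise to the positive block matrix $\begin{psmallmatrix}vX_1^{-1}v^*&v\\v^*&X_1\end{psmallmatrix}$.
Taking the Schur complement gives $\Psi(v)Z_1^{-1}\Psi(v)^*\le\Psi(vX_1^{-1}v^*)$.
Pair this with $Z_0^{r-1}$ and use \eqref{eq:EL}:
\[
 \Tr\big(Z_0^{r-1}\Psi(v)Z_1^{-1}\Psi(v)^*\big)\le\Tr\big(X_0^{p-1}vX_1^{-1}v^*\big).
\]
By \eqref{eq:weights}, this is the admissibility of $(e^u,e^u)$.
For the second pair, replace $v$ by $v^*$ and exchange the two maximizers.
It follows that $(\cosh(u-s),\cosh(u-s))$ is admissible for each $s$.
Integrating the second form of \eqref{eq:adm} in $s$ proves the last assertion.
\end{proof}

The next proposition is the only place where the second variation is used.

\begin{proposition}[One-sided estimate]\label{prop:onesided}
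Suppose that $X$ is a maximizer and $Z=\Psi(X)$. Then, for every matrix $v$,
\[
 \big\|Z^{(r-2)/2}\Psi(v)\big\|_2\le\big\|X^{(p-2)/2}v\big\|_2,\qquad
 \big\|\Psi(v)Z^{(r-2)/2}\big\|_2\le\big\|vX^{(p-2)/2}\big\|_2 .
\]
Consequently, for any two maximizers, the pairs $(e^{k_pu},e^{k_ru})$ and $(e^{-k_pu},e^{-k_ru})$ are admissible.
\end{proposition}
\begin{proof}
Take $X_0=X_1=X$, and let $\psi=X^{p/2}$ and $\psi'=Z^{r/2}$.
These are unit vectors with $\bu\psi=0$ and $\bu'\psi'=0$.
We have $E\psi=\psi'$, and $E^*\psi'=\psi$ by \eqref{eq:EL}.
So $E$ is the direct sum of the isometry $\psi\mapsto\psi'$ and an operator $E_0:\psi^\perp\to\psi'^\perp$.

Let $v=v^*$ satisfy $\ip\psi{\bw v}=\Tr(X^{p-1}v)=0$. Then $\Tr(Z^{r-1}\Psi(v))=0$ as well.
The divided difference formula for the second derivative of a trace function, together with \eqref{eq:weights}, gives
\begin{align*}
 \|X+\epsilon v\|_p&=1+\tfrac{\epsilon^2}2\ip v{\bw^2b_p(\bu)v}+O(\epsilon^3),\\
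 \|Z+\epsilon\Psi(v)\|_r&=1+\tfrac{\epsilon^2}2\ip{\Psi(v)}{\bw'^2b_r(\bu')\Psi(v)}+O(\epsilon^3).
\end{align*}
The second norm does not exceed the first.
The operators $\bw^2b_p(\bu)$, $\bw'^2b_r(\bu')$ and $\Psi$ commute with $v\mapsto v^*$.
Hence the inequality between the two quadratic forms extends to all $v$ with $\Tr(X^{p-1}v)=0$.
This says that $E_0^*b_r(\bu')E_0\le b_p(\bu)$ on $\psi^\perp$, or
\[
 E_0\,b_p(\bu)^{-1}E_0^*\le b_r(\bu')^{-1}\quad\text{on }\psi'^\perp .
\]
By Lemmas \ref{lem:f} and \ref{lem:first}, we also have $E_0f_p(\bu)E_0^*\le f_p(\bu')\le f_r(\bu')$.
Adding the two inequalities yields
\[
 E_0\,e^{-k_p\bu}E_0^*\le e^{-k_r\bu'}\quad\text{on }\psi'^\perp .
\]
On $\CC\psi'$ both $Ee^{-k_p\bu}E^*$ and $e^{-k_r\bu'}$ are the identity.
Therefore $(e^{k_pu},e^{k_ru})$ is admissible, which by \eqref{eq:weights} is the first inequality.
The second follows by taking adjoints.

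For two maximizers, apply the first inequality to $X_0$ and the second to $X_1$, and use \eqref{eq:weights}.
\end{proof}

\begin{proposition}\label{prop:shift}
Suppose that $p,r,\delta,h,C$ are as in Lemma \ref{lem:G}. For any two maximizers, put
\[
 \cQ=\bw^2b_p(\bu-h),\qquad \cQ'=\bw'^2b_r(\bu'-h).
\]
Then
\[
 \Psi^*\cQ'\Psi\le e^{C\delta^2}\,\frac{b_r(h)}{b_p(h)}\,\cQ .
\]
\end{proposition}
\begin{proof}
Consider the affine functions
\[
 \xi=\frac{u-h}p,\qquad \eta=\frac{u-h}{p'},\qquad
 \xi'=\frac ur-\frac hp,\qquad \eta'=\frac u{r'}-\frac h{p'} .
\]
Then $\xi+\eta=\xi'+\eta'=u-h$, while $\eta-\xi=k_pu-k_ph$ and $\eta'-\xi'=k_ru-k_ph$.
By Lemma \ref{lem:first} and Proposition \ref{prop:onesided}, the pair $(e^{\pm\xi\pm\eta},e^{\pm\xi'\pm\eta'})$ is admissible for each of the four choices of signs.
Adding, we see that
\[
 \big(e^{\pm\xi}\cosh(\eta-s),\ e^{\pm\xi'}\cosh(\eta'-s)\big)
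\]
is admissible for every $s\in\RR$.
The function $G_p$ is a nonnegative mixture of the reciprocals. Hence the second form of \eqref{eq:adm} gives
\[
 E\,G_p\big(\xi(\bu),\eta(\bu)\big)E^*\le G_p\big(\xi'(\bu'),\eta'(\bu')\big).
\]
By \eqref{eq:Gbase} and Lemma \ref{lem:G},
\[
 E\,b_p(\bu-h)^{-1}E^*\le e^{C\delta^2}\frac{b_r(h)}{b_p(h)}\,b_r(\bu'-h)^{-1}.
\]
Returning to the first form of \eqref{eq:adm} proves the proposition.
\end{proof}

\subsection{Hypercontractivity on the baby Fock model}
We use the twisted baby Fock model of \cite{Nou,LR} with normalized generators.
Fix signs $\varepsilon_{ij}=\varepsilon_{ji}\in\{\pm1\}$ for $1\le i\ne j\le n$, and numbers $\beta_1,\dots,\beta_n\ge0$.
The algebra $\cM\cong M_{2^n}(\CC)$ is generated by $c_1,\dots,c_n$ subject to
\[
 c_j^2=0,\qquad c_j^*c_j+c_jc_j^*=1,\qquad
 c_ic_j=\varepsilon_{ij}c_jc_i,\qquad c_i^*c_j=\varepsilon_{ij}c_jc_i^*\quad(i\ne j).
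\]
Put $n_j=c_j^*c_j$. The state $\ph$ has density proportional to $\exp(-\sum_j\beta_jn_j)$, so that $D_\ph c_jD_\ph^{-1}=e^{\beta_j}c_j$.

The words $w_1\cdots w_n$ with $w_j\in\{1,c_j,c_j^*,n_j-\ph(n_j)\}$ form a basis of $\cM$.
We give these four letters the degrees $0,1,1,2$.
For $\bt=(t_1,\dots,t_n)\in[0,\infty)^n$, let $\Phi_\bt$ multiply each word by $\exp(-\sum_jt_j\deg w_j)$.

Let $P_j$ be the product of the unitaries $1-2n_i$ over those $i\ne j$ with $\varepsilon_{ij}=-1$.
Then $c_jP_j$ generates a copy of $M_2(\CC)$ that commutes with all $c_i$, $i\ne j$.
In the resulting tensor decomposition $\ph$ is a product state, and the damping of the $j$-th letter is $\Theta_{t_j}\otimes\mathrm{id}$.
Here $\Theta_t$ is the unital qubit map that multiplies off-diagonal entries by $e^{-t}$ and centered diagonal matrices by $e^{-2t}$; compare \cite[Section 3.3]{Wu}.

Write $\pi_1=\ph(n_j)$ and $\pi_0=1-\pi_1$.
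The Choi matrix of $\Theta_t$ splits into the two entries $\pi_i(1-e^{-2t})$ and a $2\times2$ block with positive diagonal and determinant $\pi_0\pi_1(1-e^{-2t})^2$.
For $t>0$ it is therefore positive definite, and $\Theta_t-\epsilon\Theta_\infty$ is completely positive for some $\epsilon>0$.
Thus $\Phi_\bt$ is unital, completely positive, $\ph$-preserving, and self-adjoint for $\ip\cdot\cdot_\ph$.
If all $t_j>0$, there is $\epsilon>0$ with
\begin{equation}\label{eq:improving}
 \Phi_\bt(x)\ge\epsilon\,\ph(x)1,\qquad x\ge0 .
\end{equation}

Let $\kappa_j$ be conjugation by $P_j(1-2n_j)$.
It sends $c_j$ to $-c_j$ and $c_i$ to $\varepsilon_{ij}c_i$, fixes $D_\ph$, and commutes with $\Phi_\bt$. Define the skew derivation
\[
 \partial_jx=c_jx-\kappa_j(x)c_j .
\]
If $w$ is a word in the modes other than $j$, then $\kappa_j(w)c_j=c_jw$. Hence
\[
 \partial_jw=\partial_j(c_jw)=0,\qquad \partial_j(c_j^*w)=w,\qquad \partial_j\big((n_j-\ph(n_j))w\big)=c_jw .
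\]
It follows that
\begin{equation}\label{eq:intertwine}
 \Phi_\bt\,\partial_j=e^{t_j}\,\partial_j\Phi_\bt .
\end{equation}
Moreover, if $x=x^*$ and $\partial_jx=0$, then no word of $x$ has $w_j=c_j^*$ or $w_j=n_j-\ph(n_j)$.
By self-adjointness, none has $w_j=c_j$.
So a self-adjoint element annihilated by all $\partial_j$ is a scalar.

\begin{theorem}[Exact Times on the Baby Fock Model]\label{thm:spin}
Suppose that $1<p\le r<\infty$. For every $n$ and every choice of the signs,
\[
 \norm{\Phi_\bt}_{p\to r}\le1
 \quad\text{if and only if}\quad
 t_j\ge\tau_{p,r}(\beta_j)\ \text{ for all }j .
\]
\end{theorem}
\begin{proof}
Necessity follows from Lemma \ref{lem:hessian} with $a=c_j+c_j^*$, whose modular frequencies are $\pm\beta_j$.
The case $p=r$ of sufficiency is (F2). Let $h_0=\max_j\beta_j/2$.

\emph{Step 1: nearby exponents.}
Suppose that $2\le p<r\le r_0$ and $\delta=1/p-1/r\le1/(8r_0)$. With $C=C(r_0,h_0)$ from Lemma \ref{lem:G}, assume that
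\begin{equation}\label{eq:strict}
 t_j\ge\tau_{p,r}(\beta_j)+C\delta^2\quad\text{for all }j .
\end{equation}
We show that $N=\norm{\Phi_\bt}_{p\to r}$ equals $1$. Put
\[
 \Psi=N^{-1}\bj^{1/r}\Phi_\bt\,\bj^{-1/p},\qquad\text{so that}\qquad
 \Psi^*=N^{-1}\bj^{1/p'}\Phi_\bt\,\bj^{-1/r'} .
\]
By \eqref{eq:improving}, the results of Section 3.1 apply to $\Psi$.
By (F3), there is a maximizer $X$. Let $Z=\Psi(X)$.

Fix $j$ and put $h=\beta_j/2$.
Since $\kappa_j$ commutes with $\Psi$, the matrices $X_0=\kappa_j(X)$ and $X_1=X$ are both maximizers, with $Z_0=\kappa_j(Z)$ and $Z_1=Z$.
For $1<s<\infty$, let $d_s=\bj^{1/s}\partial_j\bj^{-1/s}$. Explicitly,
\[
 d_s(Y)=e^{h/s}c_jY-e^{-h/s}\kappa_j(Y)c_j .
\]
Taking $Y=X^{p/s}$, we get
\[
 d_s(X^{p/s})=-2\,(L_{X_0}R_{X_1})^{p/(2s)}\sinh\Big(\frac{\bu-h}s\Big)(c_j).
\]
Compare the cases $s=p$ and $s=p'$, and do the same for $Z$. In the notation of Proposition \ref{prop:shift}, this gives
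\begin{equation}\label{eq:Qd}
 \cQ\,d_p(X)=d_{p'}(X^{p-1}),\qquad \cQ'd_r(Z)=d_{r'}(Z^{r-1}).
\end{equation}
By \eqref{eq:intertwine}, $\Psi d_p=e^{t_j}d_r\Psi$ and $\Psi^*d_{r'}=e^{t_j}d_{p'}\Psi^*$.
For $v=d_p(X)$, equations \eqref{eq:Qd} and \eqref{eq:EL} now yield
\[
 \Psi^*\cQ'\Psi v=e^{t_j}\Psi^*d_{r'}(Z^{r-1})=e^{2t_j}d_{p'}(X^{p-1})=e^{2t_j}\cQ v .
\]
On the other hand, Proposition \ref{prop:shift} and \eqref{eq:strict} give $\Psi^*\cQ'\Psi\le e^{-C\delta^2}e^{2t_j}\cQ$.
Since $\cQ$ is positive definite, $v=0$.

This holds for every $j$, so the self-adjoint element $x=\bj^{-1/p}(X)$ is a scalar.
Hence $N=\norm{\Phi_\bt(x)}_{r,\ph}/\norm x_{p,\ph}=1$.

\emph{Step 2: $2\le p<r$.}
Let $r_0=r$ and $\delta=1/p-1/r$.
Divide $[1/r,1/p]$ into $m$ equal intervals, with $m$ so large that Step 1 applies to each, and compose the resulting contractions.
By \eqref{eq:tau} the times $\tau$ add up, so $\norm{\Phi_\bt}_{p\to r}\le1$ for $t_j=\tau_{p,r}(\beta_j)+C\delta^2/m$.
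The constant $C$ does not depend on $m$. Let $m\to\infty$.
Larger times follow from (F2).

\emph{Step 3: the remaining exponents.}
If $p<r\le2$, use $\norm{\Phi_\bt}_{p\to r}=\norm{\Phi_\bt}_{r'\to p'}$ and $\tau_{r',p'}=\tau_{p,r}$.
If $p<2<r$, compose the estimates for $p\to2$ and $2\to r$.
\end{proof}

\subsection{Passage to \texorpdfstring{$q$}{q}-Araki-Woods algebras}
We need mode-dependent times and a general $A$, so we include the approximation argument.
It follows the central limit scheme of \cite{Spe,Bia,Nou,LR}, with interpolation in place of ultraproducts.

In this subsection $H$ is bounded, $\tau\ge0$ is an even continuous function on $\RR$, and $S=e^{-\tau(H)}$.
Since $\tau$ is even, $S$ is a contraction of $\cH_\RR$ commuting with $U_t$.
Let $\cP$ be the tensor algebra over $\cH_\CC$, with the involution determined by $\xi^*=J\xi$.
Let $\pi:\cP\to\Gamma_q$ be the unital $*$-homomorphism with $\pi(\xi)=s_q(\xi)$.

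\begin{lemma}\label{lem:clt}
There are baby Fock models $(\cM_n,\ph_n)$, unital $*$-homomorphisms $\pi_n:\cP\to\cM_n$, and maps $\Phi^{(n)}=\Phi_\bt$ on $\cM_n$ with $t_j=\tau(\beta_j)$ for every mode, such that
\begin{multline}\label{eq:clt}
 \lim_{n\to\infty}\ph_n\big(\sigma_{z_1}(\pi_nP_1)\cdots\sigma_{z_k}(\pi_nP_k)\,\Phi^{(n)}(\pi_nQ)\big)\\
 =\ph\big(\sigma_{z_1}(\pi P_1)\cdots\sigma_{z_k}(\pi P_k)\,\Gamma_q(S)(\pi Q)\big)
\end{multline}
for all $P_1,\dots,P_k,Q\in\cP$ and $z_1,\dots,z_k\in\CC$.
\end{lemma}
\begin{proof}
By \eqref{eq:wick} and the description of $\Gamma_q(S)$ through an isometry,
\[
 \ph\Big(s_q(\xi_1)\cdots s_q(\xi_k)\,\Gamma_q(S)\big(s_q(\eta_1)\cdots s_q(\eta_l)\big)\Big)=W_H(\xi;\eta).
\]
Here $W_H(\xi;\eta)$ is the sum \eqref{eq:wick} for the list $(\xi_1,\dots,\xi_k,\eta_1,\dots,\eta_l)$, except that a pair joining $\xi_i$ to $\eta_j$ contributes $C_H(\xi_i,e^{-\tau(H)}\eta_j)$.

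Choose finite-rank orthogonal projections $\Pi_n$ on $\cH_\RR$ increasing to $1$, and let $H_n=\Pi_nH\Pi_n$ on the complexified range of $\Pi_n$.
Then $JH_nJ=-H_n$, and $f(H_n)\Pi_n\to f(H)$ strongly for every continuous $f$.
If the rank is odd, adjoin a real line on which $H_n=0$.
The space of $H_n$ then has an orthonormal basis $e_1,\dots,e_d,Je_1,\dots,Je_d$ with $H_ne_j=-\beta_je_j$ and $\beta_j\ge0$.

Fix $n$. Consider the baby Fock model with modes $(j,i)$, $1\le j\le d$, $1\le i\le m$, where the mode $(j,i)$ has parameter $\beta_j$ and time $\tau(\beta_j)$.
Choose its signs independently at random with mean $q$. Define a linear map $s^{(m)}$ by
\[
 s^{(m)}(e_j)=\sqrt{2/m}\,\sum_{i=1}^mc_{j,i},\qquad s^{(m)}(Je_j)=s^{(m)}(e_j)^* .
\]
Its covariance is $C_{H_n}$, and $\sigma_z(s^{(m)}(\xi))=s^{(m)}(e^{-izH_n}\xi)$. We claim that, in probability as $m\to\infty$,
\begin{equation}\label{eq:modelmoment}
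 \ph\Big(s^{(m)}(\xi_1)\cdots s^{(m)}(\xi_k)\,\Phi_\bt\big(s^{(m)}(\eta_1)\cdots s^{(m)}(\eta_l)\big)\Big)\longrightarrow W_{H_n}(\xi;\eta).
\end{equation}

We may take basis vectors and expand in the generators.
After sorting the letters by modes, each term is $(2/m)^{(k+l)/2}$ times a sign times a product of one-mode expectations of the form $\ph(w\,\Theta_t(w'))$.
A term vanishes if some mode occurs exactly once.
The other terms in which some mode occurs at least three times contribute $O(m^{-1/2})$ in total.
In the remaining terms the modes define a pair partition $\nu$.
Each pair contributes its covariance, multiplied by $e^{-\tau(\beta_j)}$ if it has one letter inside $\Phi_\bt$ and one outside.
The sign is the product of the $\varepsilon$'s over the crossings of $\nu$, and has mean $q^{\mathrm{cr}(\nu)}$.
Signs belonging to disjoint sets of modes are independent, so their average over the choices of modes has variance $O(1/m)$.
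This proves \eqref{eq:modelmoment}.

By multilinearity, we can fix $m=m_n$ and a choice of signs for which the error in \eqref{eq:modelmoment} is at most $1/n$ whenever $k+l\le n$ and all vectors have norm at most $n$.
Put $\pi_n(\xi)=s^{(m_n)}(\Pi_n\xi)$.
Then \eqref{eq:clt} follows from the strong convergence $f(H_n)\Pi_n\to f(H)$.
\end{proof}

\begin{lemma}\label{lem:limsup}
For $P\in\cP$ and $1<s<\infty$, we have $\limsup_n\norm{\pi_nP}_{s,\ph_n}\le\norm{\pi P}_{s,\ph}$.
\end{lemma}
\begin{proof}
Let $N_s(P)=\limsup_n\norm{\pi_nP}_{s,\ph_n}$.
For an entire element $x$ we have $D_\ph^{a}x=\sigma_{-ia}(x)D_\ph^a$.
So for an integer $k\ge1$ the quantity $\norm x_{2k,\ph}^{2k}$ is the expectation of a product of fixed modular translates of $x$ and $x^*$.
By \eqref{eq:clt},
\begin{equation}\label{eq:even}
 N_{2k}(P)=\norm{\pi P}_{2k,\ph}.
\end{equation}
In particular $N_1\le N_2$ is a finite seminorm.

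Next we show that $N_1(P)\le\norm{\pi P}_{1,\ph}$.
Let $\omega$ be a linear functional on $\cP$ with $|\omega|\le N_1$.
The Cauchy-Schwarz inequality in $\cM_n$ and \eqref{eq:clt} give
\[
 |\omega(Q^*P)|\le N_1(Q^*P)\le\|\pi(Q)\Omega\|\,\|\pi(P)\Omega\| .
\]
Hence $\omega(Q^*P)=\ip{\pi(Q)\Omega}{y'\pi(P)\Omega}$ for a contraction $y'$.
Evaluating $\omega(Q^*RP)$ in two ways shows that $y'$ commutes with every $\pi(R)$.
In the standard form $L^2(\Gamma_q)$, the operator $y'$ is therefore right multiplication by a contraction $y\in\Gamma_q$. Thus
\[
 |\omega(P)|=\big|\tr\big(D_\ph^{1/2}\pi(P)D_\ph^{1/2}y\big)\big|\le\norm{\pi P}_{1,\ph}.
\]
The Hahn-Banach theorem proves the claim.

Now choose $2k>s$ and $\vartheta\in(0,1)$ with $L^s=[L^1,L^{2k}]_\vartheta$.
By Stafney's lemma \cite{Sta}, the interpolation norm of an element of $L^1\cap L^{2k}=L^{2k}$ can be computed with finite sums $\sum_i\phi_i(z)x_i$.
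Here $x_i\in L^{2k}$, and the $\phi_i$ are bounded continuous scalar functions on $0\le\Re z\le1$, analytic inside.
Approximate each $x_i$ in $L^{2k}$ by an element $\pi(P_i)$, and let $f_0=\sum_i\phi_iP_i$.
Then put $f(z)=f_0(z)+e^{(z-\vartheta)^2}(P-f_0(\vartheta))$.
For any $\epsilon>0$ we obtain in this way a bounded function $f$ with values in a finite-dimensional subspace of $\cP$, such that $f(\vartheta)=P$ and
\[
 \max\Big\{\sup_y\norm{\pi f(iy)}_{1,\ph},\ \sup_y\norm{\pi f(1+iy)}_{2k,\ph}\Big\}\le\norm{\pi P}_{s,\ph}+\epsilon .
\]
By interpolation in $\cM_n$, the norm $\norm{\pi_nP}_{s,\ph_n}$ is at most the same maximum for $\pi_nf$.
The seminorms $\norm{\pi_n\,\cdot\,}_{1,\ph_n}$ and $\norm{\pi_n\,\cdot\,}_{2k,\ph_n}$ are equicontinuous on a finite-dimensional subspace.
So the bounds on $N_1$ and $N_{2k}$ hold uniformly on the range of $f$, and $N_s(P)\le\norm{\pi P}_{s,\ph}+\epsilon$.
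\end{proof}

\subsection{Nelson's theorem and the exact hypercontractive time}
We now drop the assumption that $H$ is bounded.

\begin{theorem}[Nelson's Theorem]\label{thm:nelson}
Suppose that $-1<q<1$, $1<p\le r<\infty$, and $T$ is a contraction of $\cH_\RR$ commuting with $\{U_t\}_{t\in\RR}$. Then
\[
 \norm{\Gamma_q(T)}_{p\to r}\le1
 \quad\text{if and only if}\quad
 T^*T\le(B_p/B_r)(\log A).
\]
\end{theorem}
\begin{proof}
Let $S=e^{-\tau_{p,r}(H)}$, so that the condition reads $T^*T\le S^2$.
We first prove that
\begin{equation}\label{eq:pairing}
 \big|\ip y{\Gamma_q(S)x}_\ph\big|\le\norm y_{r',\ph}\norm x_{p,\ph}
\end{equation}
for polynomials $x$ and $y$.
Both lie in the subalgebra generated by a spectral subspace $1_{[-M,M]}(H)\cH_\RR$, which is invariant under $\sigma$ and $\Gamma_q(S)$.
By (F2), we may therefore assume that $H$ is bounded.
Write $x=\pi P$ and $y=\pi Q$, and apply Lemma \ref{lem:clt} with $\tau=\tau_{p,r}$.
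Theorem \ref{thm:spin} gives
\[
 \big|\langle\pi_nQ,\Phi^{(n)}(\pi_nP)\rangle_{\ph_n}\big|\le\norm{\pi_nQ}_{r',\ph_n}\norm{\pi_nP}_{p,\ph_n}.
\]
Since $\ip yx_\ph=\ph(\sigma_{i/2}(y^*)x)$, the left side converges to that of \eqref{eq:pairing}, by \eqref{eq:clt}.
Lemma \ref{lem:limsup} bounds the right side. This proves \eqref{eq:pairing}.
By density and duality, $\norm{\Gamma_q(S)}_{p\to r}\le1$.

Suppose that $T^*T\le S^2$.
As $S$ has dense range, $T=T_1S$ for a unique contraction $T_1$ of $\cH_\RR$, and $T_1$ commutes with all $U_t$.
Then $\Gamma_q(T)=\Gamma_q(T_1)\Gamma_q(S)$, and (F2) gives $\norm{\Gamma_q(T)}_{p\to r}\le1$.

Conversely, let $\xi\in\cH_\RR$ have compact spectral support. Lemma \ref{lem:hessian} reads
\begin{equation}\label{eq:field}
 \norm{1+\epsilon s_q(\xi)}_{s,\ph}^2=1+\epsilon^2\ip\xi{\sech(H/2)B_s(H)\xi}+o(\epsilon^2).
\end{equation}
If $\norm{\Gamma_q(T)}_{p\to r}\le1$, it follows that
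\[
 \ip{T\xi}{\sech(H/2)B_r(H)T\xi}\le\ip\xi{\sech(H/2)B_p(H)\xi}.
\]
Even real functions of $H$ preserve the real vectors of compact spectral support and commute with $T$.
Replacing $\xi$ by $(\sech(H/2)B_r(H))^{-1/2}\xi$ gives $\|T\xi\|\le\|S\xi\|$ on a dense subspace of $\cH_\RR$.
\end{proof}

\begin{theorem}[Exact Hypercontractive Time]\label{thm:time}
Suppose that $\{\Phi_t\}_{t\ge0}$ is a $q$-Araki-Woods Ornstein-Uhlenbeck semigroup with $-1<q<1$ and $\beta=\log\|A\|<\infty$.
Then, for all $1<p\le r<\infty$,
\[
 \norm{\Phi_t}_{p\to r}\le1
 \quad\text{if and only if}\quad
 e^{-2t}\le\frac{B_p(\beta)}{B_r(\beta)} .
\]
\end{theorem}
\begin{proof}
Take $T=e^{-t}$ in Theorem \ref{thm:nelson}.
By \eqref{eq:tau}, the minimum of $B_p/B_r$ on the spectrum of $H$ is attained at $\pm\beta$.
\end{proof}

\section{Sharp \texorpdfstring{$p$}{p}-Logarithmic Sobolev Inequalities}

In this section, we differentiate Theorem \ref{thm:time} in the exponent, following Gross \cite{Gross}.
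Let $\cL_p$ be the generator of the semigroup on $L^p(\Gamma_q)$, and let $D(\cdot\Vert\cdot)$ be Araki's relative entropy.
For a nonzero positive $X\in\dom\cL_p$, let $\rho_X$ be the state with density $X^p/\|X\|_p^p$, and put
\[
 \Ent_{p}(X)=\|X\|_p^p\,D(\rho_X\Vert\ph),\qquad
 \cE_{p}(X)=\frac{pp'}4\tr\big(X^{p-1}\cL_pX\big).
\]
For $X=\bj^{1/p}(x)$ these are the normalizations of \cite{Wu}.
Let $\alpha_p(\cL)$ be the largest constant $\alpha$ with $\alpha\Ent_p(X)\le\cE_p(X)$ for all such $X$.

\begin{lemma}\label{lem:subgradient}
Suppose that $x\in\Gamma_q$ is positive and invertible, $1<p,s<\infty$, and $X=\bj^{1/p}(x)$. Then $D(\rho_X\Vert\ph)<\infty$ and
\[
 \log\norm x_{s,\ph}-\log\norm x_{p,\ph}\ge\Big(\frac1p-\frac1s\Big)D(\rho_X\Vert\ph).
\]
\end{lemma}
\begin{proof}
Assume $\|X\|_p=1$. Then $\rho=X^p$ is the density of a faithful state.
Let $\Delta$ be the relative modular operator of $\ph$ with respect to this state, so that $D(\rho_X\Vert\ph)=-\ip{\rho^{1/2}}{(\log\Delta)\rho^{1/2}}$.
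For $0\le\gamma\le1/2$, the space $\Gamma_q\,\rho^{1/2}$ is a core for $\Delta^\gamma$, and $\Delta^\gamma(y\rho^{1/2})=D_\ph^\gamma y\rho^{1/2-\gamma}$ \cite[Appendix A]{Hia21}.

By polar decomposition, $D_\ph^{1/(2p)}x^{1/2}w=\rho^{1/(2p)}$ for a contraction $w\in\Gamma_q$. Put
\[
 \gamma=\frac1{2p}-\frac1{2s},\qquad \xi=D_\ph^{1/(2s)}x^{1/2}w\,\rho^{1/(2s')}\in L^2(\Gamma_q).
\]
H\"older's inequality gives $\|\xi\|_2^2\le\norm x_{s,\ph}$.

If $\gamma\le0$, then $\xi=D_\ph^{-\gamma}\rho^{1/2+\gamma}=\Delta^{-\gamma}\rho^{1/2}$.
If $\gamma>0$, then $D_\ph^\gamma\xi=\rho^{1/2+\gamma}$.
Hence $\ip{\Delta^\gamma(y\rho^{1/2})}\xi=\ip{y\rho^{1/2}}{\rho^{1/2}}$ for all $y\in\Gamma_q$, and again $\xi=\Delta^{-\gamma}\rho^{1/2}$.
Jensen's inequality now gives $\|\xi\|_2^2\ge\exp(2\gamma D(\rho_X\Vert\ph))$.
Taking $s>p$ shows that the entropy is finite.
\end{proof}

\begin{theorem}[Sharp $p$-LSI]\label{thm:lsi}
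Suppose that $\{\Phi_t\}_{t\ge0}$ is a $q$-Araki-Woods Ornstein-Uhlenbeck semigroup with $-1<q<1$ and $\beta=\log\|A\|$. For every $1<p<\infty$,
\[
 \alpha_p(\cL)=
 \begin{cases}
 \dfrac12,&\beta=0,\\[8pt]
 \dfrac{pp'\sinh(\beta/(2p))\sinh(\beta/(2p'))}{\beta\sinh(\beta/2)},&0<\beta<\infty,\\[10pt]
 0,&\beta=\infty .
 \end{cases}
\]
\end{theorem}
\begin{proof}
In all three cases the stated value is $pp'/(2\lambda_p(\beta/2))$.
Since $\Phi_t$ contracts $L^p$, we have $\cE_p\ge0$. So for the lower bound we may assume $\beta<\infty$.

Let $x$ be a positive invertible polynomial with $\norm x_{p,\ph}=1$, and let $X=\bj^{1/p}(x)$.
As in \cite{Wu}, we run the semigroup backwards on the finite chaos expansion of $x$.
Then $\Phi_{-t}(x)=x+t\cL(x)+O(t^2)$ in operator norm.
For $r>p$ and $t=\tau_{p,r}(\beta)$, Lemma \ref{lem:subgradient}, Theorem \ref{thm:time}, and the differentiability of the $L^p$ norm give
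\[
 \Big(\frac1p-\frac1r\Big)\Ent_p(X)\le\log\norm x_{r,\ph}\le\log\norm{\Phi_{-t}(x)}_{p,\ph}
 =\frac{4t}{pp'}\,\cE_p(X)+o(t).
\]
Letting $r\downarrow p$ and using \eqref{eq:tau}, we obtain
\begin{equation}\label{eq:lsi}
 \Ent_p(X)\le\frac{2\lambda_p(\beta/2)}{pp'}\,\cE_p(X).
\end{equation}

Now let $X\in\dom\cL_p$ be any nonzero positive element.
By Kaplansky's theorem, it is an $L^p$ limit of elements $X_i=\bj^{1/p}(x_i)$ with $x_i$ positive invertible polynomials.
The average $M_t=t^{-1}\int_0^t\Phi_s\,ds$ preserves such polynomials, and $\cL_pM_t=(1-\Phi_t)/t$ is bounded on $L^p$.
Hence $M_tX_i\to M_tX$ as $i\to\infty$, and $M_tX\to X$ as $t\downarrow0$, both in the graph norm of $\cL_p$.
The energy is continuous for this norm and the entropy is lower semicontinuous.
So \eqref{eq:lsi} holds for $X$.

For the upper bound, let $0\ne\xi\in\cH_\RR$ have compact spectral support.
Put $x_\epsilon=1+\epsilon s_q(\xi)$ and $X_\epsilon=\bj^{1/p}(x_\epsilon)$.
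Let $\nu$ be the finite measure with $\int f\,d\nu=\ip\xi{\sech(H/2)f(H/2)\xi}$. By \eqref{eq:field},
\[
 \norm{x_\epsilon}_{s,\ph}=1+\frac{\epsilon^2}2\int b_s\,d\nu+o(\epsilon^2).
\]
Apply Lemma \ref{lem:subgradient} with $s<p$, let $\epsilon\downarrow0$, and then let $s\uparrow p$. This gives
\[
 \liminf_{\epsilon\downarrow0}\epsilon^{-2}\Ent_p(X_\epsilon)\ge\frac12\int\lambda_p\,b_p\,d\nu .
\]
The function $N(\epsilon)=\norm{x_\epsilon}_{p,\ph}$ is convex and differentiable, so its expansion implies $N'(\epsilon)=\epsilon\int b_p\,d\nu+o(\epsilon)$.
Since $\cL(x_\epsilon)=\epsilon s_q(\xi)$,
\[
 \cE_p(X_\epsilon)=\frac{pp'}4N(\epsilon)^{p-1}\epsilon N'(\epsilon)=\frac{pp'}4\,\epsilon^2\int b_p\,d\nu+o(\epsilon^2).
\]
Therefore
\[
 \alpha_p(\cL)\le\frac{pp'}2\,\frac{\int b_p\,d\nu}{\int\lambda_p\,b_p\,d\nu}.
\]
If $\beta=0$, this is the required bound.
Otherwise, for any $\beta_0<\beta$ we can choose $\xi$ with spectral support in $\{|v|\ge\beta_0\}$, because the spectral projections of symmetric sets preserve $\cH_\RR$.
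Then $\alpha_p(\cL)\le pp'/(2\lambda_p(\beta_0/2))$. Let $\beta_0\uparrow\beta$.
\end{proof}

\begin{remark}
The same differentiation applies to Theorem \ref{thm:spin} with all $t_j$ equal.
It shows that every baby Fock model satisfies the $p$-logarithmic Sobolev inequality with the constant of Theorem \ref{thm:lsi}, where $\beta=\max_j\beta_j$.
This is the inequality left open in \cite[Remark 3.15]{Wu}.
When all signs equal $+1$, it says that the one-qubit constants of \cite[Theorem 3.1]{Wu} tensorize for every $1<p<\infty$.
\end{remark}

\end{document}
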